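# One Machine Suffices: A Short Proof that the Weak Call-By-Value λ-Calculus is Reasonable for Time and Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forster, Kunze and Roth proved that Turing machines and the weak call-by-value λ-calculus simulate each other with polynomial overhead in time and constant-factor overhead in space. Time in the calculus is the number of β-steps, and space is the size of the largest term. Their proof interleaves two abstract machines, one economical in space and one in time, and restarts them under growing resource bounds.

We give a proof with a single machine that makes one transition per β-step. It shares an argument if the argument is more than twice as long as a fresh pointer, copies it otherwise, and discards garbage. One short induction shows that a state is at most three times as large as the term it represents. A second shows that states have polynomial size. Pointers can even be written in unary. We also prove the converse simulation directly, so the argument is self-contained.

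## 1 Introduction

The λ-calculus is a convenient language for writing down algorithms, but complexity classes are defined by Turing machines. To work in the former and draw conclusions about the latter, one needs cost measures that survive the translation. The standard requirement is the invariance thesis of Slot and van Emde Boas [13]. It asks for simulations in both directions that lose at most a polynomial in time and a constant factor in space.

For weak call-by-value evaluation, the time half goes back to Blelloch and Greiner [6]; see also [12, 9]. Accattoli and Dal Lago [3] later settled it for leftmost-outermost evaluation. The role of term size as a space measure remained unclear for longer [2]. Forster, Kunze and Roth [10] proved both halves simultaneously for the weak call-by-value calculus $\mathsf L$, with the following measures.

**Definition 1.** Let $s=s_0\succ s_1\succ\dots\succ s_k$ be the reduction of a closed term to its normal form. Then $\operatorname{Time}(s)=k$ and $\operatorname{Space}(s)=\max_i|s_i|$.

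**Result and Discussion.** We give a simpler proof of their theorem. Write $\ulcorner x\urcorner$ for the Scott encoding of a string $x$. A function $f$ is *$\mathsf L$-computable in time $\mathcal T$ and space $\mathcal S$* if some closed term $s_f$ satisfies, for all $x$,

$$s_f\ulcorner x\urcorner\succ^*\ulcorner f(x)\urcorner,\qquad \operatorname{Time}(s_f\ulcorner x\urcorner)\le\mathcal T(|x|),\qquad \operatorname{Space}(s_f\ulcorner x\urcorner)\le\mathcal S(|x|).$$

**Theorem 2** (Forster, Kunze and Roth [10]). *Let $f:\Sigma^*\to\{\mathtt{true},\mathtt{false}\}$ for a finite alphabet $\Sigma$ containing both truth values, and let $\mathcal T,\mathcal S\in\Omega(n)$.*

1. *If $f$ is $\mathsf L$-computable in time $\mathcal T$ and space $\mathcal S$, then some Turing machine computes $f$ in time $O(\operatorname{poly}(\mathcal T(n)))$ and space $O(\mathcal S(n))$.*
2. *If some Turing machine computes $f$ in time $\mathcal T$ and space $\mathcal S$, then $f$ is $\mathsf L$-computable in time $O(\operatorname{poly}(\mathcal T(n)))$ and space $O(\mathcal S(n))$.*

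The difficulty lies in the first part, where two obstacles pull in opposite directions.

- Copying all arguments causes *size explosion*. A program that repeatedly turns a value $v$ into $\lambda y.\,y\,v\,v$ builds an exponentially large term in linearly many steps.
- Sharing all arguments causes *pointer explosion*. A program that turns $v$ into $\lambda y.\,y\,v$ for $n$ rounds builds a term of size $O(n)$. Its shared form has $n$ live cells, whose addresses take $\Omega(n\log n)$ bits.

The proof in [10] verifies a substitution machine and a closure-based heap machine. For $k=0,1,2,\dots$ it runs the first for $k$ steps under a space limit. If the limit is reached, the term is known to be large enough to pay for $k$ steps of the second. A counting argument shows that the counter $k$ fits into the available space, and a further procedure reads the result off the heap.

**Simulation Strategy.** That large terms can pay for pointers is the insight of [10], where it is applied to a whole run. We apply it to each pointer separately:

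> *Share an argument only if it is more than twice as long as the pointer that would replace it.*

The rule removes both obstacles. Whatever is substituted is at most twice as long as a pointer. Pointers are short compared with the number of steps, so sizes stay polynomial. On the other hand, replacing a pointer by its target lengthens the term by at least a third of the size of the heap entry. The live heap is therefore paid for by the term it represents.

These two observations are Lemmas 7 and 6. They make the second machine, the restarts, the resource limits and the counting argument unnecessary. The read-back of the result is the operation already analysed in Lemma 6. We use no lemma of [10], and no earlier simulation theorem for the λ-calculus.

## 2 Preliminaries

Turing machines are deterministic and may have several tapes.

### 2.1 The Call-by-value λ-calculus $\mathsf L$

We use the syntax and the size function of [10]. Terms are $s,t,u::=n\mid st\mid\lambda s$, where $n\in\mathbb N$ is a de Bruijn index, and

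$$|n|=n+1,\qquad |st|=1+|s|+|t|,\qquad |\lambda s|=1+|s|.$$

The substitution $s[j:=w]$ replaces the index $j$ by $w$ and leaves other indices alone. It distributes over application and satisfies $(\lambda s)[j:=w]=\lambda(s[j+1:=w])$. We abbreviate $s[0:=w]$ to $s[w]$. Substitution does not change a closed term.

*Values* $v,w$ are the abstractions. Evaluation contexts and reduction are given by

$$E::=\square\mid E\,t\mid v\,E,\qquad\qquad E\langle(\lambda u)\,w\rangle\succ E\langle u[w]\rangle .$$

A closed term is either a value or of the form $E\langle v\,w\rangle$ for unique $E,v,w$. In the second case $v$ and $w$ are closed, because the hole of $E$ is not under a λ.

### 2.2 Encoding Strings as Terms

For readability we write concrete terms with named variables. The Scott encoding of strings over an alphabet $\{c_1,\dots,c_\ell\}$ is, as in [8],

$$\ulcorner\varepsilon\urcorner=\lambda e_1\dots e_\ell\,e_0.\;e_0,\qquad \ulcorner c_i\,y\urcorner=\lambda e_1\dots e_\ell\,e_0.\;e_i\,\ulcorner y\urcorner .$$

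For a fixed alphabet, $\ulcorner y\urcorner$ is a closed value of size $\Theta(|y|+1)$.

### 2.3 Names and Heaps

Our pointers are new constants $\#1,\#2,\dots$, called *names*. They are written in unary, so $|\#a|=a$. A name counts as a closed value and is unchanged by substitution. The unique decomposition $E\langle v\,w\rangle$ of closed non-values extends to terms with names.

**Definition 3.** A *heap* $H$ is a list of entries $a_1\mapsto v_1,\dots,a_m\mapsto v_m$ with $a_1<\dots<a_m$, where each $v_j$ is a closed abstraction containing only names of earlier entries. A *state* $\sigma=(t,H)$ consists of a heap and a closed term containing only names defined in that heap. Its size is

$$|\sigma|=|t|+\sum_{j=1}^m\bigl(a_j+|v_j|\bigr).$$

To *expand* a state is to remove the last entry $a\mapsto v$ and replace every $\#a$ in the term by $v$. Expanding until the heap is empty gives a closed $\mathsf L$-term $\sigma{\downarrow}$, the *unfolding* of $\sigma$.

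Equivalently, unfolding replaces each name $\#a_j$ by the closed abstraction $v_j{\downarrow}$, defined recursively. In this form it applies to all terms and contexts whose names are defined in $H$. It sends values to abstractions and evaluation contexts to evaluation contexts. Since it only replaces constants by closed terms, it also satisfies

$$(u[w]){\downarrow}=u{\downarrow}\,[w{\downarrow}].\tag{1}$$

To *collect* a state, go through the heap from the last entry to the first. Delete each entry whose name occurs neither in the term nor in a remaining later value. The result is a state with the same term and the same unfolding.

## 3 The Abstract Machine

The machine evaluates a closed $\mathsf L$-term $s$ from the initial state $(s,[\,])$, and stops when the term is a value.

**Definition 4.** Consider a state $(E\langle v\,w\rangle,H)$. Let $\lambda u$ be $v$ itself if $v$ is an abstraction, and the value stored for $v$ in $H$ if $v$ is a name. Let $a$ be one more than the largest name in $H$, with $a=1$ if $H$ is empty. The next state is obtained by collecting

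$$\begin{array}{lll}
\bigl(E\langle u[w]\rangle,\ H\bigr) & \text{if }|w|\le 2a & \text{(copy)}\\[3pt]
\bigl(E\langle u[\#a]\rangle,\ H,\,a\mapsto w\bigr) & \text{if }|w|>2a & \text{(share)}.
\end{array}$$

All names in the old state have size less than $a$. Hence $w$ is an abstraction in the share rule, and both rules yield states.

**Lemma 5** (Correctness). *If $s=s_0\succ\dots\succ s_k$ is a reduction to normal form, then the machine passes through states $\sigma_0,\dots,\sigma_k$ with $\sigma_i{\downarrow}=s_i$ and stops.*

*Proof.* Clearly $\sigma_0{\downarrow}=s$. If the term of a state is a value, the state unfolds to an abstraction. Otherwise, in the notation of Definition 4 and by (1), it unfolds to

$$E{\downarrow}\langle(\lambda (u{\downarrow}))\;w{\downarrow}\rangle\ \succ\ E{\downarrow}\langle u{\downarrow}[w{\downarrow}]\rangle=(E\langle u[w]\rangle){\downarrow}.$$

This is the unfolding of the next state. For the share rule, note that the new entry gives $(\#a){\downarrow}=w{\downarrow}$ and does not affect the old names. The claim follows because $\succ$ is deterministic. ∎

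### 3.1 State Size and the Space Measure

Call a state *tight* if, for each entry $a\mapsto v$, we have $|v|>2a$ and $\#a$ occurs in the term or in a later value. Every state of a run is tight. The first condition holds when an entry is created, and entries are never modified. The second is established by collection.

**Lemma 6.** *Expansion preserves tightness, and every tight state satisfies $|\sigma|\le3\,|\sigma{\downarrow}|$.*

*Proof.* Let $(t,H)$ be tight with last entry $a\mapsto v$, and let $(t',H')$ be its expansion. There is no later value, so $\#a$ occurs in $t$. Every name occurring in $v$ therefore occurs in $t'$, and $(t',H')$ is tight. Moreover, $|v|>2a$ gives

$$3|t'|-3|t|\ \ge\ 3(|v|-a)\ \ge\ a+|v|.$$

Thus the quantity $3|t|+\sum_j(a_j+|v_j|)$ does not decrease under expansion. It is at least $|\sigma|$ at the start, and it equals $3|\sigma{\downarrow}|$ once the heap is empty. ∎

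### 3.2 State Size and the Time Measure

**Lemma 7.** *In a run of $k$ steps from $(s,[\,])$, every state has size at most $(5k^2+1)\,|s|$.*

*Proof.* Assume $k\ge1$. The largest name grows by at most one per step, so $a\le k$ at every step. Write $p$ for the term substituted in a step, that is, $w$ in the copy rule and $\#a$ in the share rule. Then $p$ is closed and $|p|\le2k$.

An *instance* of a term $r$ is obtained from $r$ by replacing some occurrences of indices by closed terms of size at most $2k$. It has size at most $2k|r|$. If $r'$ is an instance of $r$, then so is $r'[j:=p]$, because substitution leaves the closed terms already inserted unchanged. We claim:

> Every abstraction occurring as a subterm anywhere in a state is an instance of an abstraction occurring in $s$.

This holds initially. After a step, an abstraction either lies in $E$, in $H$ or in a copy of $w$, or it has the form $r'[j:=p]$ for an abstraction $r'$ in $u$. In the first case it occurred in the previous state. In the second case $r'$ did. This proves the claim.

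In particular, the abstraction $\lambda u$ used in a step is an instance of a subterm $\lambda u_0$ of $s$. So $u[p]$ is an instance of $u_0$, and the term grows by at most $2k|s|$. The heap gains at most one entry, whose size is at most $k+2k|s|$ by the claim. Each step therefore adds at most $5k|s|$ to the size of the state. ∎

## 4 Simulating $\mathsf L$ with Turing Machines

We store terms in prefix notation, with a symbol $@$ for application. The index $n$ is written $1^n0$, and the name $\#a$ is written $\bullet^{a-1}\#$. A state is stored as its term followed by the names and values of its entries. The length of this string is exactly the size of the state.

**Theorem 8.** *There is a Turing machine that, given a closed term $s$ with normal form $t$, outputs $t$ in time $\operatorname{poly}(|s|,\operatorname{Time}(s),|t|)$ and space $O(\operatorname{Space}(s))$.*

*Proof.* The Turing machine runs the abstract machine until it stops, and then expands the last state until the heap is empty. By Lemma 5, the result is $t$.

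We first check that a transition or an expansion from $\sigma$ to $\sigma'$ takes time polynomial and space linear in $|\sigma|+|\sigma'|$. The end of a subterm can be found by a scan with one counter. The counter starts at 1, goes up at $@$, goes down at $0$ and $\#$, and vanishes at the end of the subterm. The required operations are then as follows.

- To find the redex, start at the root. Move to the left child if it is an application, otherwise to the right child if it is an application, and otherwise stop.
- To form $u[p]$, copy $u$ and replace each index $n$ that lies in the scope of exactly $n$ of the λ's of $u$.
- Looking up a name, comparing $|w|$ with $2a$, collecting and expanding all consist of searching for, comparing and copying substrings.

Each operation takes polynomial time and needs only a fixed number of markers and counters besides its input and output. Before collection, the new state consists of the term of $\sigma'$, the heap of $\sigma$, and possibly one entry of size $a+|w|<2|w|$. Its size is thus at most $|\sigma'|+2|\sigma|$, which completes the check.

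Now let $k=\operatorname{Time}(s)$. By Lemmas 5, 6 and 7, there are $k$ transitions, and every state of the run satisfies both

$$|\sigma_i|\le3\operatorname{Space}(s)\qquad\text{and}\qquad|\sigma_i|\le(5k^2+1)\,|s|.$$

At most $k$ expansions follow. Their states are tight and unfold to $t$, so by Lemma 6 they have size at most $3|t|\le3\operatorname{Space}(s)$. Since work space is reused from one step to the next, both bounds follow. ∎

## 5 Simulating Turing Machines in $\mathsf L$

The converse simulation uses Scott-encoded tapes, as in [8]. We arrange it so that the space bound needs no inspection of individual intermediate terms.

**Theorem 9.** *If a Turing machine computes $f:\Sigma^*\to\Sigma^*$ in time $\mathcal T$ and space $\mathcal S$, output included, then $f$ is $\mathsf L$-computable in time $O(1+n+\mathcal T(n))$ and space $O(1+n+\mathcal S(n))$.*

*Proof.* We first recast the Turing machine as a program with control states $1,\dots,r$ and $m$ stacks, each over its own finite alphabet. In each control state, the program does one of three things: it pushes a letter, it pops a stack and branches on the outcome, or it halts and returns stack 1. Stack 1 has alphabet $\Sigma$ and initially holds the input. The other stacks start empty.

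This is the usual representation of a tape by two stacks, one on each side of the head. The scanned symbol is kept in the control state, and an empty stack is read as blank. One transition becomes a bounded number of pushes and pops. At the start, the input is moved from stack 1 to its tape through an auxiliary stack. At the end, the output is moved to stack 1 in the same way. The program takes $O(1+n+\mathcal T(n))$ steps, and its stacks have total height $O(1+n+\mathcal S(n))$.

Take variables $\vec p=p_1\dots p_r$ and $\vec z=z_1\dots z_m$. Let $I=\lambda d.d$, and write $J_q$ for the term $p_q\,\vec p\;\vec z$. For each control state $q$, define the closed value $P_q=\lambda\vec p\,\vec z.\,B_q$ as follows, where $\{c_1,\dots,c_\ell\}$ is the alphabet of stack $j$.

- If $q$ halts, then $B_q=z_1$.
- If $q$ pushes $c_i$ on stack $j$ and goes to $q'$, then
$$B_q=p_{q'}\,\vec p\;z_1\dots z_{j-1}\,(\lambda e_1\dots e_\ell\,e_0.\,e_i\,z_j)\,z_{j+1}\dots z_m .$$
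- If $q$ pops stack $j$, going to $q_i$ on the letter $c_i$ and to $q_0$ on the empty stack, then
$$B_q=z_j\,(\lambda z_j\,d.\,J_{q_1})\cdots(\lambda z_j\,d.\,J_{q_\ell})\,(\lambda d.\,J_{q_0})\,I .$$

Represent the configuration with control state $q$ and stack contents $y_1,\dots,y_m$ by

$$P_q\;P_1\dots P_r\;\ulcorner y_1\urcorner\dots\ulcorner y_m\urcorner .$$

In $r+m$ steps this term reduces to $B_q$, with the $P$'s and the encoded stacks substituted for $\vec p$ and $\vec z$. For a halting state, the result is $\ulcorner y_1\urcorner$. For a push, it is the representation of the next configuration. For a pop, it has the form $\ulcorner y_j\urcorner\,C_1\dots C_\ell\,C_0\,I$ with values $C_i$, and

$$\ulcorner c_i\,y\urcorner\,C_1\dots C_\ell\,C_0\,I\ \succ^{\ell+1}\ C_i\,\ulcorner y\urcorner\,I,\qquad\quad \ulcorner\varepsilon\urcorner\,C_1\dots C_\ell\,C_0\,I\ \succ^{\ell+1}\ C_0\,I .$$

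Two further steps in the first case, or one in the second, give the representation of the next configuration.

There are finitely many cases, determined by $q$ and, for a pop, by its outcome. In each case the reduction is one fixed finite sequence of terms with placeholders for the encoded stacks, or for the tail of the popped stack. These placeholders stand for closed values, which are only copied or discarded. One program step therefore costs $O(1)$ β-steps, through terms of size $O(1+\sum_j|y_j|)$. If $q$ is the initial control state, the term

$$s_f=\lambda z.\;P_q\,P_1\dots P_r\;z\;\ulcorner\varepsilon\urcorner\dots\ulcorner\varepsilon\urcorner$$

thus computes $f$ within the stated bounds. ∎

## 6 The Weak Call-By-Value λ-Calculus is Reasonable

*Proof of Theorem 2.* For the first part, let $s_f$ compute $f$. On an input $x$ of length $n$, write down $s=s_f\ulcorner x\urcorner$. In prefix notation this consists of a fixed prefix, a fixed block for each letter of $x$, and a fixed suffix, so $|s|=O(n+1)$.

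Now run the machine of Theorem 8. Its output is $\ulcorner\mathtt{true}\urcorner$ or $\ulcorner\mathtt{false}\urcorner$. It therefore has constant size and determines $f(x)$. The computation takes time $\operatorname{poly}(n,\mathcal T(n))$ and space $O(n+\mathcal S(n))$. Since $\mathcal T,\mathcal S\in\Omega(n)$, these are the required bounds.

The second part follows from Theorem 9, again because $\mathcal T,\mathcal S\in\Omega(n)$. ∎

**Remark 10.** The same proof covers all functions $f:\Sigma^*\to\Sigma^*$, if the output counts towards the space of a Turing machine. It suffices to bound $|t|$ in Theorem 8 when $t=\ulcorner f(x)\urcorner$. Any two abstractions in $t$ are nested, and names unfold to abstractions. So during the final expansions the term never contains two occurrences of names. Each expansion then moves a value to a single place and shrinks the state. Lemma 7 gives $|t|\le(5\operatorname{Time}(s)^2+1)\,|s|$.

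## 7 Related and Future Work

The theorem, the analysis of the two obstacles, and the idea of charging pointers to large terms are due to Forster, Kunze and Roth [10]. Chen, Åman Pohjola and Rizkallah [7] follow their simulation strategy to treat call-by-push-value. Forster, Kunze, Smolka and Wuttke [11] mechanise the time half of the theorem, including the Turing machines.

Accattoli, Dal Lago and Vanoni [4] study a different space measure, the space used by a variant of the Krivine machine. Unlike term size, it accommodates logarithmic space. Their machine is not by itself reasonable for time, and they discuss separately how to obtain both bounds together.

Most parts of our machine are familiar. Global environments and the subterm invariant, of which the claim in Lemma 7 is a variant, are standard; see Accattoli's tutorial [1]. Eager garbage collection is central to [4]. Substituting an argument at once when it is a variable is a known optimisation [12, 5], and compilers routinely inline small values. What we add is a copying threshold tied to the length of the next pointer, together with the observation that it yields both bounds for one run. We are not aware of an earlier proof of Theorem 2 along these lines.

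Like [10], we say nothing about sublinear space or about reduction under abstractions. Lemmas 5 and 7 use that all substituted terms are closed, so open or strong evaluation would need a further argument. Unlike the abstract machines of [10], ours has not been verified in a proof assistant. Its small size suggests using it to extend the mechanisation of [11] from time to space.
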